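\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the bilinear Bishop-Phelps-Bollob\'as theorem]{A short proof of the Bishop-Phelps-Bollob\'as theorem for bilinear forms on spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B20; Secondary 46B04, 46E15}
\keywords{Norm attaining bilinear form, space of continuous functions, Bishop-Phelps-Bollob\'as property.}

\begin{abstract}
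Kim, Lee and Mart\'{\i}n proved that every pair of complex spaces $(C_0(L_1),C_0(L_2))$ has the Bishop-Phelps-Bollob\'as property for bilinear forms. An elementary and self-contained proof is given, with the explicit function $\eta(\eps)=(\eps/1200)^7$.
\end{abstract}

\maketitle

Let us first fix the notation. Scalars are complex unless we say otherwise. For Banach spaces $X$ and $Y$, the symbols $B_X$, $S_X$ and $\mathcal{B}(X\times Y)$ stand for the closed unit ball of $X$, its unit sphere, and the Banach space of bounded bilinear forms on $X\times Y$. A form $B$ is \emph{norm attaining} when $|B|$ takes the value $\|B\|$ somewhere on $S_X\times S_Y$. If $L$ is a locally compact Hausdorff space, $C_0(L)$ is the space of continuous functions on $L$ vanishing at infinity, with the supremum norm. Inequalities between functions are meant pointwise.

By the theorem of Bishop and Phelps \cite{BP}, every functional on a Banach space is a limit of norm attaining ones. Bollob\'as \cite{Bol} observed that a point where the norm is almost attained can be approximated at the same time. The corresponding questions for operators go back to Lindenstrauss \cite{Lind} and to Acosta, Aron, Garc\'{\i}a and Maestre \cite{AAGM}. For bilinear forms, density fails in general \cite{AAP}, but Alaminos, Choi, Kim and Pay\'a \cite{ACKP} established it on $C_0(L)$ spaces. The bilinear analogue of Bollob\'as' statement, which already fails on $\ell_1\times\ell_1$ \cite{CS}, reads as follows.

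\begin{definition}[\mbox{\cite{ABGM,CS}}]\label{definition}
The pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property for bilinear forms} if to each $0<\eps<1$ there corresponds $\eta(\eps)>0$ with the following property. Whenever $B\in S_{\mathcal{B}(X\times Y)}$, $x_0\in S_X$ and $y_0\in S_Y$ satisfy $|B(x_0,y_0)|>1-\eta(\eps)$, one can find $S\in S_{\mathcal{B}(X\times Y)}$, $x\in S_X$ and $y\in S_Y$ with
\[
|S(x,y)|=1\qquad\text{and}\qquad \max\bigl\{\|S-B\|,\ \|x-x_0\|,\ \|y-y_0\|\bigr\}<\eps.
\]
\end{definition}

Acosta \cite{A} obtained the operator version of this property for $C_0(L)$ and any uniformly complex convex range space. Building on her work, Kim, Lee and Mart\'{\i}n \cite{KLM} proved the bilinear version for $(C_0(L_1),C_0(L_2))$, with $\eta$ independent of $L_1$ and $L_2$. Choi and Kim \cite{CK} later adapted the method to $c_0$-sums. Our aim is to give a short proof of the theorem of \cite{KLM}, in the following explicit form.

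\begin{theorem}\label{main}
For all locally compact Hausdorff spaces $L_1$ and $L_2$, the pair of complex spaces $(C_0(L_1),C_0(L_2))$ has the Bishop-Phelps-Bollob\'as property for bilinear forms, with $\eta(\eps)=(\eps/1200)^7$.
\end{theorem}

The proof in \cite{KLM} works with representing measures and with projections in the biduals. It restricts the form to suitable compact sets, corrects it there one variable after the other, and extends it back. It depends on the weak compactness of operators from $C_0(L_1)$ into $C_0(L_2)^*$, on the uniform complex convexity of $L_1(\mu)$ \cite{Glo} through \cite[Lemma~2.3]{A}, and on the density theorem of \cite{ACKP}. The proof below quotes no earlier result and uses no measures, biduals or extension theorems. It needs only pointwise inequalities between explicit continuous functions and the sum of a geometric series. In particular, the density theorem turns from an ingredient into an immediate consequence.

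\begin{corollary}[\mbox{\cite{ACKP}}]
In the complex case, the norm attaining forms are dense in $\mathcal{B}(C_0(L_1)\times C_0(L_2))$.
\end{corollary}

The plan is to perturb the form slightly, to pick a pair $(p,q)$ which norms the new form as accurately as we wish, and to compose with two operators which carry points near the original ones to $p$ and $q$. This step is then iterated. Several of these devices have earlier sources. The rank-one perturbation, which descends from \cite{Lind}, and the use of midpoints are taken from \cite{KLM}. The operator in Lemma~\ref{transport} is a variant of the final correction made in \cite{A,KLM}, with a continuous cut-off in place of a characteristic function; compositions of this kind also occur in \cite{CK}. Iterating an approximate improvement is the scheme used for operators between $C(K)$ spaces in \cite{JW,ABCCKLLM} and, for complex scalars, in \cite{DR}.

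\medskip

We turn to the proof, for which we write $X=C_0(L_1)$ and $Y=C_0(L_2)$. The first lemma says that a form which almost attains its norm at $(x,y)$ is small on the functions dominated by $1-|x|$. In essence this is the uniform complex convexity of $Y^*$ (see \cite{Glo,DGT} and compare \cite[Lemma~2.3]{A}). We check it directly, by moving $y$ in the direction $v-y^2\overline{v}$, which is the derivative at $t=0$ of the M\"obius transform $(y+tv)/(1+t\overline{v}y)$.

\begin{lemma}\label{small}
Let $B\in S_{\mathcal{B}(X\times Y)}$, $y\in B_Y$ and $0<t\leq 1/2$. If $x,u\in X$ satisfy $|x|+|u|\leq 1$ and $|B(x,y)|\geq 1-2t^2$, then $\|B(u,\cdot)\|\leq 4t$.
\end{lemma}

\begin{proof}
Fix $v\in B_Y$ and, for $\theta\in\{\pm1,\pm i\}$, put $w_\theta=y+t\bigl(\theta v-y^2\,\overline{\theta v}\bigr)\in Y$. As $2t\leq 1$,
\[
|w_\theta|^2=|y|^2+2t\bigl(1-|y|^2\bigr)\re(\overline{y}\,\theta v)+t^2\bigl|\theta v-y^2\,\overline{\theta v}\bigr|^2\leq 1+4t^2.
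\]
Since $\|\alpha x+\beta u\|\leq1$ for all scalars $\alpha,\beta$ of modulus one, it follows that
\[
|B(x,w_\theta)|+|B(u,w_\theta)|\leq\|w_\theta\|\leq 1+2t^2.
\]
We have $\frac14\sum_\theta w_\theta=y$ and $\frac14\sum_\theta\overline{\theta}\,w_\theta=tv$, so averaging over $\theta$ gives
\[
|B(x,y)|+t\,|B(u,v)|\leq 1+2t^2.
\]
Hence $|B(u,v)|\leq 4t$.
\end{proof}

Two functions $x$ and $p$ which almost norm $B(\cdot,y)$ may be far apart. Nevertheless, some function close to $x$ is sent to $p$ by an operator which $B$ hardly distinguishes from the identity.

\begin{lemma}\label{transport}
Let $B\in S_{\mathcal{B}(X\times Y)}$, $x,p\in S_X$, $y\in S_Y$ and $0<r\leq1/2$, and suppose that $\bigl|B\bigl(\frac{x+p}{2},y\bigr)\bigr|\geq 1-2r^6$. Then there are $x'\in X$ and a linear operator $R\colon X\longrightarrow X$ such that
\[
\|x'-x\|\leq r,\qquad Rx'=p,\qquad \|R\|\leq \frac{1}{\|x'\|}\leq 2,
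\]
and $\|B(Ru-u,\cdot)\|\leq 96r$ for every $u\in B_X$.
\end{lemma}

\begin{proof}
Consider the continuous functions
\[
d=|p-x|,\qquad \varphi=\min\Bigl\{1,\frac{d^2}{r^2}\Bigr\},\qquad x'=x+\frac{r}{\max\{r,d\}}\,(p-x).
\]
Then $x'\in X$, $\|x'-x\|\leq r$, and at each point $x'$ is a convex combination of $x$ and $p$. Thus $1/2\leq\|x'\|\leq1$. Take $s\in L_1$ with $|x'(s)|=\|x'\|$ and define
\[
Ru=(1-\varphi)\,u+\varphi\,\frac{u(s)}{x'(s)}\,p\qquad(u\in X).
\]
At each point, $Ru$ is a convex combination of two numbers of modulus at most $\|u\|/\|x'\|$, so $\|R\|\leq1/\|x'\|$. Also $Rx'=(1-\varphi)x'+\varphi p=p$, because $x'=p$ wherever $\varphi<1$.

Now let $u\in B_X$. Then $|Ru-u|\leq3\varphi\leq 3d^2/r^2$, while the parallelogram law gives $\bigl|\frac{x+p}{2}\bigr|\leq(1-d^2/4)^{1/2}\leq1-d^2/8$. Therefore
\[
\Bigl|\frac{x+p}{2}\Bigr|+\frac{r^2}{24}\,|Ru-u|\leq1,
\]
and Lemma~\ref{small} with $t=r^3$ yields $\frac{r^2}{24}\|B(Ru-u,\cdot)\|\leq4r^3$.
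\end{proof}

Next comes the step to be iterated. Let $M=S_{\mathcal{B}(X\times Y)}\times S_X\times S_Y$, which is a complete metric space under the maximum of the three norm distances.

\begin{lemma}\label{step}
Let $0<r\leq1/2$ and let $(B,x,y)\in M$ satisfy $|B(x,y)|>1-r^7$. Then for every $\delta>0$ there is $(B_1,x_1,y_1)\in M$, at distance less than $600r$ from $(B,x,y)$, with $|B_1(x_1,y_1)|>1-\delta$.
\end{lemma}

\begin{proof}
The statement is unaffected if $B$ and $B_1$ are multiplied by the same scalar of modulus one, so we assume that $B(x,y)>0$. The form
\[
A(u,v)=(1-r)B(u,v)+r\,B(u,y)B(x,v)\qquad(u\in X,\ v\in Y)
\]
satisfies $\|A-B\|\leq2r$ and $\|A\|\geq A(x,y)\geq B(x,y)^2>1-2r^7$. Hence there are $p\in S_X$ and $q\in S_Y$ with
\[
|A(p,q)|>\max\bigl\{1-2r^7,\ (1-\delta)\|A\|\bigr\}.
\]
We rotate $p$ and $q$ so that $B(p,y)$ and $B(x,q)$ lie in $[0,1]$. From
\[
1-2r^7<|A(p,q)|\leq1-r+r\,B(p,y)B(x,q)
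\]
we see that both $B(p,y)$ and $B(x,q)$ exceed $1-2r^6$. So does $B(x,y)$, and hence so do $B\bigl(\frac{x+p}{2},y\bigr)$ and $B\bigl(x,\frac{y+q}{2}\bigr)$. Let $x'$ and $R$ be given by Lemma~\ref{transport}. With the two variables interchanged, the same lemma gives $y'\in Y$ and an operator $Q$ on $Y$ with $Qy'=q$ and the corresponding estimates.

Define $C(u,v)=A(Ru,Qv)$. Then $C(x',y')=A(p,q)\neq0$ and $\|C\|\,\|x'\|\,\|y'\|\leq\|A\|$. Consequently,
\[
(B_1,x_1,y_1)=\Bigl(\frac{C}{\|C\|},\frac{x'}{\|x'\|},\frac{y'}{\|y'\|}\Bigr)
\quad\text{satisfies}\quad
|B_1(x_1,y_1)|\geq\frac{|A(p,q)|}{\|A\|}>1-\delta.
\]
For $u\in B_X$ and $v\in B_Y$ we have
\begin{align*}
|C(u,v)-B(u,v)|&\leq|(A-B)(Ru,Qv)|+|B(Ru-u,Qv)|+|B(u,Qv-v)|\\
&\leq 4\cdot2r+2\cdot96r+96r=296r,
\end{align*}
and we know that $\|x'-x\|\leq r$ and $\|y'-y\|\leq r$. Normalizing at most doubles these three distances, since for $a\neq0$ and $\|b\|=1$ one has $\bigl\|\frac{a}{\|a\|}-a\bigr\|=\bigl|1-\|a\|\bigr|\leq\|a-b\|$.
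\end{proof}

It only remains to pass to the limit.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $0<\eps<1$, put $r_n=2^{-n}\eps/1200$ for $n\geq0$, and let $(B_0,x_0,y_0)\in M$ satisfy $|B_0(x_0,y_0)|>1-\eta(\eps)=1-r_0^7$. Successive applications of Lemma~\ref{step}, with $r=r_n$ and $\delta=r_{n+1}^7$, produce triples $(B_n,x_n,y_n)\in M$ such that
\[
|B_n(x_n,y_n)|>1-r_n^7
\]
and the distance from the $n$th triple to the next is less than $600r_n$. As $\sum_{n\geq0}600r_n=\eps$, the triples converge to some $(S,x,y)\in M$ whose distance from $(B_0,x_0,y_0)$ is less than $\eps$. Finally, $|S(x,y)|=\lim_n|B_n(x_n,y_n)|=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M.~D.~Acosta, \emph{The Bishop-Phelps-Bollob\'as property for operators on $C(K)$}, Banach J. Math. Anal. \textbf{10} (2016), 307--319; arXiv:1405.6428.

\bibitem{AAP} M.~D.~Acosta, F.~J.~Aguirre and R.~Pay\'a, \emph{There is no bilinear Bishop-Phelps theorem}, Israel J. Math. \textbf{93} (1996), 221--227.

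\bibitem{AAGM} M.~D.~Acosta, R.~M.~Aron, D.~Garc\'{\i}a and M.~Maestre, \emph{The Bishop-Phelps-Bollob\'as theorem for operators}, J. Funct. Anal. \textbf{254} (2008), 2780--2799.

\bibitem{ABCCKLLM} M.~D.~Acosta, J.~Becerra-Guerrero, Y.~S.~Choi, M.~Ciesielski, S.~K.~Kim, H.~J.~Lee, M.~L.~Louren\c{c}o and M.~Mart\'{\i}n, \emph{The Bishop-Phelps-Bollob\'as property for operators between spaces of continuous functions}, Nonlinear Anal. \textbf{95} (2014), 323--332.

\bibitem{ABGM} M.~D.~Acosta, J.~Becerra-Guerrero, D.~Garc\'{\i}a and M.~Maestre, \emph{The Bishop-Phelps-Bollob\'as theorem for bilinear forms}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5911--5932.

\bibitem{ACKP} J.~Alaminos, Y.~S.~Choi, S.~G.~Kim and R.~Pay\'a, \emph{Norm attaining bilinear forms on spaces of continuous functions}, Glasgow Math. J. \textbf{40} (1998), 359--365.

\bibitem{BP} E.~Bishop and R.~R.~Phelps, \emph{A proof that every Banach space is subreflexive}, Bull. Amer. Math. Soc. \textbf{67} (1961), 97--98.

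\bibitem{Bol} B.~Bollob\'as, \emph{An extension to the theorem of Bishop and Phelps}, Bull. London Math. Soc. \textbf{2} (1970), 181--182.

\bibitem{CK} G.~Choi and S.~K.~Kim, \emph{The Bishop-Phelps-Bollob\'as property on the space of $c_0$-sum}, arXiv:2010.02615.

\bibitem{CS} Y.~S.~Choi and H.~G.~Song, \emph{The Bishop-Phelps-Bollob\'as theorem fails for bilinear forms on $\ell_1\times\ell_1$}, J. Math. Anal. Appl. \textbf{360} (2009), 752--753.

\bibitem{DR} S.~Dantas and H.~del R\'{\i}o, \emph{On the Bollob\'as theorem for complex $C(K)$-spaces}, arXiv:2607.22228.

\bibitem{DGT} W.~J.~Davis, D.~J.~H.~Garling and N.~Tomczak-Jaegermann, \emph{The complex convexity of quasi-normed linear spaces}, J. Funct. Anal. \textbf{55} (1984), 110--150.

\bibitem{Glo} J.~Globevnik, \emph{On complex strict and uniform convexity}, Proc. Amer. Math. Soc. \textbf{47} (1975), 175--178.

\bibitem{JW} J.~Johnson and J.~Wolfe, \emph{Norm attaining operators}, Studia Math. \textbf{65} (1979), 7--19.

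\bibitem{KLM} S.~K.~Kim, H.~J.~Lee and M.~Mart\'{\i}n, \emph{Bishop-Phelps-Bollob\'as property for bilinear forms on spaces of continuous functions}, Math. Z. \textbf{283} (2016), 157--167; arXiv:1410.0514.

\bibitem{Lind} J.~Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. \textbf{1} (1963), 139--148.

\end{thebibliography}

\end{document}
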